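# A one-residue proof of the genus zero open Virasoro constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basalaev and Buryak proved that the open descendent potential of any homogeneous solution of the open WDVV equations satisfies Virasoro constraints in genus zero. We give a short, self-contained proof of their theorem in full generality. The $m$-th constraint is one component of a residue. This residue is the product of the $(m+1)$-st power of the Euler field with a vector that vanishes by the hodograph equation.

## 1. Introduction

### Known results

The closed genus zero Virasoro constraints were proved by Liu and Tian [LT] in Gromov–Witten theory, and by Dubrovin and Zhang [DZ] for all conformal Frobenius manifolds. Getzler [Ge1] gave a shorter proof. Givental [Gi2, Theorem 6] deduced them in a few lines from his theorem that the descendent potential defines an overruled Lagrangian cone.

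Pandharipande, Solomon and Tessler [PST] proved the open genus zero constraints for a point. The general theorem is due to Basalaev and Buryak [BB, Theorem 3.4]. I know of three routes to it, of which only the first appears to have been written out.

1. The proof in [BB] constructs descendent vector potentials, using the commutativity of the principal hierarchy and the string and dilaton equations. Five lemmas then give two differential recursions and an initial condition for the constraints. A uniqueness lemma [Ge1, Lemma 3.1] completes an induction on $m$.
2. Getzler pointed out that one can use [Ge1, Ge2] instead (see the last remark of [BB, §4.5]). In [Ge2, §2.6] a Laurent series is constructed by integrating a compatible system on the jet space. After a gauge transformation, half of its coefficients vanish. This is proved by induction from the string and dilaton equations and the same uniqueness lemma.
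3. One could adapt Givental's argument, using the cone theorem for flat F-manifolds [ABLR, Theorem 2.6 and Lemma 2.7].

### What is new

The theorem is that of [BB]. The contribution here is a proof that needs none of the structure theory above. In the notation introduced below, it is the chain

$$
\text{$m$-th constraint}
=\operatorname{Res}\big(z^{-1}SB^{m+1}f\big)^{n}
=\operatorname{Res}\big(z^{-1}\widehat B^{m+1}g_+\big)^{n}
=\big(C_E^{m+1}g_0\big)^{n}=0 .
$$

We *define* $f$ by $Sf=g_+$. The absence of negative powers in $Sf$, which is a theorem in routes 2 and 3, then holds by construction. Only one coefficient, $g_0$, must be shown to vanish, and this takes one implicit differentiation.

The constraints are evaluated directly, so there are no integration constants to determine. We use no cone theorem, uniqueness lemma, dilaton equation or commutativity of flows. The proof in §3 starts from the definitions, quotes no result, and includes the comparison with the explicit operators of [BB].

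The ingredients have the following origins.

- Encoding open WDVV as an associative product is an observation of P. Rossi, reported in [BB].
- The hodograph equation goes back to Dijkgraaf and Witten [DW] and Dubrovin [D].
- Writing the Virasoro operators as powers of one operator, and conjugating that operator by the calibration, follows Getzler [Ge1, Ge2] and Givental [Gi1, Gi2].
- In the closed case, $f$ is the usual point of Givental's cone, and $\omega$ below is his symplectic form.

## 2. The theorem

We restate the definitions of [BB, §§2–3] in matrix form. Put $n=N+1$ and $t^n=s$. Indices $a,b,c$ run over $1,\dots,N$, and Greek indices over $1,\dots,n$. Repeated upper and lower indices are summed. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$.

**The data.** Let $M\subset\mathbb C^N$ and $U\subset\mathbb C$ be simply connected open sets, or formal neighbourhoods of points. Let $F\in\mathcal O(M)$ and $F^o\in\mathcal O(M\times U)$, with derivatives denoted by subscripts. Assume that $F_{1ab}=\eta_{ab}$ is constant and nondegenerate, and that $F^o_{1\alpha}=\delta_{\alpha,n}$. Assume the WDVV and open WDVV equations, which say that

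$$
F_{\alpha\beta a}\eta^{ab}F_{b\gamma c}
\qquad\text{and}\qquad
F_{\alpha\beta a}\eta^{ab}F^o_{b\gamma}+F^o_{\alpha\beta}F^o_{n\gamma}
$$

are symmetric in $\alpha,\gamma$. Up to lowering an index, these are the components of $(e_\alpha\circ e_\beta)\circ e_\gamma$ for the commutative product

$$
e_\alpha\circ e_\beta=\eta^{ab}F_{\alpha\beta b}\,e_a+F^o_{\alpha\beta}\,e_n .
$$

So $\circ$ is associative, with unit $e_1$. Write $C_x$ for multiplication by $x$, and $C_\gamma=C_{e_\gamma}$. Put $\langle x,y\rangle=\eta_{ab}x^ay^b$; this form ignores the last coordinate.

Homogeneity means that for some vector field

$$
E=\sum_\alpha\Big(\big(1-\tfrac\delta2-\mu_\alpha\big)t^\alpha+r^\alpha\Big)\frac{\partial}{\partial t^\alpha},
\qquad \mu_1=-\tfrac\delta2,\quad \mu_n=\tfrac12,
$$

the function $EF-(3-\delta)F$ is at most quadratic and $EF^o-\frac{3-\delta}2F^o$ is at most linear. Put $\mu=\operatorname{diag}(\mu_1,\dots,\mu_n)$. Differentiating the first condition in $t^1,t^a,t^b$ gives $(\mu_a+\mu_b)\eta_{ab}=0$, that is,

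$$
\langle\mu x,y\rangle=-\langle x,\mu y\rangle. \tag{1}
$$

**Calibrations.** Assemble the closed calibration $\Omega^{a,0}_{b,d}\in\mathcal O(M)$ and the open calibration $\Phi_{\beta,d}\in\mathcal O(M\times U)$ of [BB] into $n\times n$ matrices:

$$
\Omega_d=\begin{pmatrix}\Omega^{a,0}_{b,d}&0\\ \Phi_{b,d}&\Phi_{n,d}\end{pmatrix},
\qquad \Omega_{-1}=\mathrm{Id},
\qquad S=\sum_{d\ge-1}\Omega_d\,z^{-d-1}.
$$

They come with constant $n\times n$ matrices $R_i$, $i\ge1$, almost all zero, such that

$$
[\mu,R_i]=iR_i,\qquad R_ie_n=0,\qquad
\langle R_ix,y\rangle=(-1)^{i-1}\langle x,R_iy\rangle. \tag{2}
$$

Our $\mu$ and $R_i$ are $\widetilde\mu$ and $\widetilde R_i$ in [BB]. With $\rho=\sum R_iz^{-i}$, the axioms of the two calibrations read

$$
z\,\frac{\partial S}{\partial t^\gamma}=C_\gamma S, \tag{3}
$$

$$
ES=-z\,\partial_zS+[S,\mu]+S\rho, \tag{4}
$$

$$
\langle S(-z)x,S(z)y\rangle=\langle x,y\rangle. \tag{5}
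$$

As in [BB], the coordinates are translated so that $\Omega_0e_1=t^\alpha e_\alpha$.

**The potentials.** Introduce times $t_d=t_d^\alpha e_\alpha$ for $d\ge0$, with $t_0^\alpha=t^\alpha$. Put

$$
\partial_{\alpha,d}=\frac{\partial}{\partial t^\alpha_d},\qquad
q_d=t_d-\delta_{d,1}e_1,\qquad
\mathcal A=\mathcal O(M\times U)[[t^*_{\ge1}]].
$$

The topological solution $v\in\mathcal A^n$ of the principal hierarchy is defined by (see [BB, §4.4])

$$
\partial_{\beta,d}\,v=\partial_{1,0}\big(\Omega_d(v)e_\beta\big),\qquad v|_{t_{\ge1}=0}=t_0. \tag{6}
$$

The closed and open descendent potentials are

$$
\mathcal F=\frac12\sum_{p,k,i\ge0}(-1)^k\big\langle\Omega_{p+k}(v)q_p,\ \Omega_{i-1}(v)q_{i+k}\big\rangle,
\qquad
\mathcal F^o=\sum_{d\ge0}\Phi_{\alpha,d}(v)\,q_d^\alpha. \tag{7}
$$

The components $v^a$, and hence $\mathcal F$, do not depend on the times $t^n_d$.

**The operators.** Put $R=\sum R_i$. Define matrices $P_m(A)$ by

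$$
P_{-1}(A)=\mathrm{Id},\qquad P_{m+1}(A)=RP_m(A)+P_m(A)\big(A+m+\tfrac12\big). \tag{8}
$$

For a matrix $X$, let $[X]_r$ keep the entries $X^\alpha_\beta$ with $\mu_\alpha-\mu_\beta=r$ and replace the others by zero. Fix $m\ge-1$ and abbreviate

$$
K_{k,j}=\big[P_m(\mu+j+1)\big]_{m+j-k},\qquad
G^{\alpha b}_{k,d}=(-1)^{d+1}(K_{k,-d-1})^\alpha_c\,\eta^{cb}.
$$

The open Virasoro operator is

$$
\begin{aligned}
\mathcal L_m={}&\varepsilon^{-1}\sum_{d\ge0}(K_{-1,d}\,q_d)^n
+\sum_{k,d\ge0}(K_{k,d}\,q_d)^\alpha\,\partial_{\alpha,k}\\
&+\varepsilon\sum_{d\ge0}G^{nb}_{-1,d}\,\partial_{b,d}
+\varepsilon^2\sum_{k,d\ge0}\Big(\tfrac12G^{ab}_{k,d}\,\partial_{a,k}+G^{nb}_{k,d}\,\partial_{n,k}\Big)\partial_{b,d}\\
&+\frac{\varepsilon^{-2}}2\sum_{k,d\ge0}(-1)^k\langle q_k,K_{-k-1,d}\,q_d\rangle
+\varepsilon\,\frac{3(m+1)!}4\,\partial_{n,m-1}+\delta_{m,0}\,\kappa .
\end{aligned} \tag{9}
$$

Here $\kappa=\frac34+\frac14\sum_a(\frac14-\mu_a^2)$, and $\partial_{n,m-1}=0$ for $m\le0$.

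Term by term, (9) is the operator of [BB, §3] with its closed part $L_m$ written out. Indeed, $\mu$ and $R$ are block triangular, so $(K_{k,j})^a_n=0$ and the upper left block of $K_{k,j}$ is the $N\times N$ matrix used in $L_m$. The summation bounds in [BB] are automatic, because $K_{k,j}=0$ for $k>m+j$.

**Theorem** (Basalaev–Buryak). *Let $W=\varepsilon^{-2}\mathcal F+\varepsilon^{-1}\mathcal F^o$. For every $m\ge-1$,*

$$
\operatorname{Coef}_{\varepsilon^{-1}}\big(e^{-W}\mathcal L_m\,e^{W}\big)=0 .
$$

## 3. Proof

Give $t^\alpha_d$ weight $d$. The ring $\mathcal A$ is complete for the weight filtration. We work with series $x=\sum_{k\in\mathbb Z}x_kz^k$, where $x_k\in\mathcal A^n$ and $x_k\to0$ as $k\to+\infty$. Up to any given weight these are Laurent series in $z^{-1}$, so all products below converge. Write $x_+$ and $x_-$ for the parts with $k\ge0$ and $k<0$, and $\operatorname{Res}x=x_{-1}$. Call $x$ *regular* if $x_-=0$.

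Unless another argument is shown, $S$, $\Omega_d$, $\Phi_{\beta,d}$, $E$ and $\circ$ are evaluated at $v$. Define

$$
q=\sum_{d\ge0}q_dz^d,\qquad g=Sq,\qquad f=S^{-1}g_+ .
$$

Since $f=q-S^{-1}g_-$, we have $f_+=q$.

Steps 1 and 2 show that a certain residue vanishes. Steps 3–5 identify its last component with the constraint.

### Step 1. The hodograph equation $g_0=0$

Iteration gives a unique solution $u\in\mathcal A^n$, with $u|_{t_{\ge1}=0}=t_0$, of

$$
u=t_0+\sum_{k\ge0}\Omega_k(u)\,t_{k+1}. \tag{10}
$$

Differentiate this using (3). With the product taken at $u$, we get

$$
w\circ\partial_{\beta,d}u=\Omega_{d-1}(u)e_\beta,
\qquad\text{where}\quad w=e_1-\sum_{k\ge0}\Omega_{k-1}(u)\,t_{k+1}.
$$

In particular $w\circ\partial_{1,0}u=e_1$. Multiplying by $\partial_{1,0}u$ and using associativity therefore gives

$$
\partial_{\beta,d}u=\partial_{1,0}u\circ\big(\Omega_{d-1}(u)e_\beta\big)=\partial_{1,0}\big(\Omega_d(u)e_\beta\big).
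$$

So $u$ solves (6). That system determines its solution degree by degree in $t_{\ge1}$, hence $u=v$. By (10) and $\Omega_0e_1=v$,

$$
g_0=t_0+\sum_{k\ge0}\Omega_k\,t_{k+1}-\Omega_0e_1=0 .
$$

### Step 2. The residue

Define operators

$$
D=z\partial_z+\tfrac12+\mu+\rho,\qquad B=zD,\qquad \ell=z^{-1}B^{m+1}.
$$

By (3), $ES=z^{-1}C_ES$. So (4) says that

$$
SB=\widehat BS,\qquad\text{where}\quad \widehat B=C_E+z\big(z\partial_z+\tfrac12+\mu\big).
$$

The operator $\widehat B$ preserves regular series and multiplies their constant term by $C_E$. Since $Sf=g_+$ is regular,

$$
\boxed{\ \operatorname{Res}(S\ell f)=\operatorname{Res}\big(z^{-1}\widehat B^{m+1}g_+\big)=C_E^{m+1}g_0=0 .\ } \tag{11}
$$

### Step 3. The first derivatives of the potentials

We claim that for $d\ge0$,

$$
\Phi_{\beta,d}=\partial_{\beta,d}\mathcal F^o,\qquad
f^a_{-d-1}=(-1)^{d+1}\eta^{ab}\,\partial_{b,d}\mathcal F. \tag{12}
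$$

Write $\partial=\partial_{\beta,d}$. Then $\partial q=e_\beta z^d$, and $\partial S=z^{-1}C_{\partial v}S$ by (3). Hence

$$
\partial g_{-1}=C_{\partial v}\,g_0+\Omega_de_\beta=\Omega_de_\beta. \tag{13}
$$

By (7), $\mathcal F^o=g^n_{-1}$. This proves the first formula.

For the second, put $\omega(x,y)=\operatorname{Res}\langle x(-z),y(z)\rangle$. This form is antisymmetric, satisfies $\omega(x_+,y_+)=\omega(x_-,y_-)=0$, and is $S$-invariant by (5). Definition (7) reads

$$
\mathcal F=\tfrac12\sum_{k\ge0}(-1)^k\langle g_{-k-1},g_k\rangle=\tfrac12\,\omega(g_+,g)=\tfrac12\,\omega(f,q).
$$

The series $S\,\partial f=\partial g_+-z^{-1}C_{\partial v}\,g_+$ is regular, because $g_0=0$. Using $f_+=q$, we obtain

$$
0=\omega(S\,\partial f,Sf)=\omega(\partial f,f)=\omega(\partial f,q)-\omega(f,\partial q).
$$

Therefore $\partial\mathcal F=\omega(f,\partial q)=(-1)^{d+1}\langle f_{-d-1},e_\beta\rangle$, which is the second formula.

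### Step 4. The coefficients of $\ell$

This step concerns only constant matrices.

**(a)** *For $x\in\mathbb C^n$ and $j\in\mathbb Z$, we have $\ell(xz^j)=\sum_kK_{k,j}\,x\,z^k$.*

With $A=\mu+j+1$, the claim is

$$
B^{m+1}(xz^j)=\sum_r[P_m(A)]_r\,x\,z^{j+m+1-r}.
$$

This is clear for $m=-1$. Apply $B=zD$ to the right side. Since $\mu[X]_r=[X]_r(\mu+r)$, the part $z\partial_z+\frac12+\mu$ of $D$ multiplies each matrix on the right by $A+m+\frac12$. The part $R_iz^{-i}$ multiplies it on the left by $R_i$ and raises $r$ by $i$. This is the recursion (8), so the claim follows by induction.

**(b)** *$K_{k,j}\,e_n=0$ whenever $j<0$ and $k\ge-1$.*

Since $\mu_n=\frac12$ and $\rho e_n=0$, we have $B(e_nz^j)=(j+1)e_nz^{j+1}$. So $B$ preserves the span of the $e_nz^j$ with $j<0$. Hence $\ell$ maps this span to series containing only powers $z^k$ with $k\le-2$.

**(c)** *$G^{ab}_{k,d}=G^{ba}_{d,k}$ for $k,d\ge0$.*

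The operators $z^{\pm1}$ and $z\partial_z+\frac12$ are skew-adjoint for $\omega$, as one checks on monomials. So are $\mu$ and $\rho$, by (1) and (2). Now $\ell$ is either $z^{-1}$ or the palindrome $DzD\cdots zD$ with $2m+1$ factors, so $\ell$ is skew-adjoint. Thus $\omega(x,\ell y)$ is symmetric in $x,y$. By (a), its value at $x=\eta^{ac}e_c(-z)^{-k-1}$ and $y=\eta^{bc}e_c(-z)^{-d-1}$ is $G^{ab}_{k,d}$.

### Step 5. Conclusion

By (a), (b), (12) and $f_+=q$, for every $k\ge-1$,

$$
(\ell f)^\alpha_k=\sum_{d\ge0}\Big((K_{k,d}\,q_d)^\alpha+G^{\alpha b}_{k,d}\,\partial_{b,d}\mathcal F\Big). \tag{14}
$$

For time derivatives $\partial,\partial'$, the map $L\mapsto\operatorname{Coef}_{\varepsilon^{-1}}(e^{-W}Le^W)$ sends

$$
\varepsilon^{-1}\mapsto1,\qquad
\partial\mapsto\partial\mathcal F^o,\qquad
\varepsilon\,\partial\mapsto\partial\mathcal F,\qquad
\varepsilon^2\partial\partial'\mapsto\partial\mathcal F^o\,\partial'\mathcal F+\partial\mathcal F\,\partial'\mathcal F^o .
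$$

Apply it to (9), recalling that $\partial_{n,k}\mathcal F=0$. The third line of (9) contributes nothing. By (c), the two contributions of the terms $\frac12G^{ab}_{k,d}$ have equal sums. Comparing with (14), we find

$$
\operatorname{Coef}_{\varepsilon^{-1}}\big(e^{-W}\mathcal L_me^W\big)
=(\ell f)^n_{-1}+\sum_{k\ge0}(\ell f)^\alpha_k\,\partial_{\alpha,k}\mathcal F^o .
$$

By (12) and $\Phi_{\alpha,-1}=\delta_{\alpha,n}$, the right side equals

$$
\sum_{k\ge-1}\Phi_{\alpha,k}\,(\ell f)^\alpha_k=\operatorname{Res}(S\ell f)^n .
$$

This vanishes by (11). $\qquad\blacksquare$

## 4. Complements

Nothing in this section is needed for the theorem. We recover three accompanying statements of [BB].

**Flat F-manifolds** [BB, Proposition 4.14]. Steps 1, 2 and 4(a) use neither $\eta$ nor the block form of $S$. They are also unaffected by adding a scalar to $\mu$. So (11) holds for every calibrated conformal flat F-manifold and every value of the parameter $\lambda$ in [BB, §4.5].

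In the notation of [BB], $S^{-1}=\sum_{d\ge-1}\Omega^d_0(-z)^{-d-1}$. For $p\ge0$, their descendent vector potential is by definition

$$
\sum_{k\ge0}(-1)^k\,\Omega_0^{p+k}g_k=(-1)^{p+1}f_{-p-1}.
$$

The right side also agrees with their convention for $p<0$. Their constraint vector is therefore $A_m=\sum_{k\ge-1}\sum_{j\in\mathbb Z}\Omega_kK_{k,j}f_j=\operatorname{Res}(S\ell f)=0$.

**Open topological recursion relations** [BB, Lemma 3.3]. From $f=q-S^{-1}g_-$ we get $g_{-1}=-f_{-1}$. Then (12) and (13) give $(\Omega_p)^a_\beta=\eta^{ab}\partial_{b,0}\partial_{\beta,p}\mathcal F$. By (3), $\mathrm d\Omega_{p+1}=(\mathrm d\Omega_0)\,\Omega_p$. The last row of this identity is the required relation

$$
\mathrm d\big(\partial_{\beta,p+1}\mathcal F^o\big)
=\big(\partial_{\beta,p}\partial_{b,0}\mathcal F\big)\,\eta^{ba}\,\mathrm d\big(\partial_{a,0}\mathcal F^o\big)
+\big(\partial_{\beta,p}\mathcal F^o\big)\,\mathrm d\big(\partial_{n,0}\mathcal F^o\big).
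$$

At $t_{\ge1}=0$, (12) and (3) give $\partial_{\alpha,0}\partial_{\beta,0}\mathcal F^o=F^o_{\alpha\beta}$. So $\mathcal F^o|_{t_{\ge1}=0}-F^o$ is at most linear.

**Every closed calibration extends to an open one** [BB, Lemma 3.2]. Here all functions are taken on $M\times U$. Condition (4) is the vanishing of

$$
X_d=E\Omega_d-(d+1)\Omega_d-[\Omega_d,\mu]-\sum_{i=1}^{d+1}\Omega_{d-i}R_i ,
$$

and $X_{-1}=0$. We construct the last rows of $\Omega_d$ and $R_{d+1}$ by induction on $d\ge0$.

The form $C_\gamma\Omega_{d-1}\,\mathrm dt^\gamma$ is closed, since $\partial C_\gamma/\partial t^\beta$ and $C_\gamma C_\beta$ are symmetric in $\beta,\gamma$. Take a primitive of its last row as the last row of $\Omega_d$. Provisionally set the last row of $R_{d+1}$ to zero.

Homogeneity gives $EC_\gamma=(\mu_\gamma+\frac\delta2)C_\gamma+[C_\gamma,\mu]$, whence $\partial X_d/\partial t^\gamma=C_\gamma X_{d-1}=0$. So $X_d$ is constant, and its first $N$ rows vanish by hypothesis. If $\mu_n-\mu_\beta\ne d+1$, remove the entry $(X_d)^n_\beta$ by adding a constant to $\Phi_{\beta,d}$. Otherwise absorb it into $(R_{d+1})^n_\beta$, which respects (2). This completes the induction.

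## References

[ABLR] A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, *Semisimple flat F-manifolds in higher genus*, Comm. Math. Phys. 397 (2023), 141–197; arXiv:2001.05599.

[BB] A. Basalaev, A. Buryak, *Open WDVV equations and Virasoro constraints*, Arnold Math. J. 5 (2019), 145–186; arXiv:1901.10393. Numbering follows the arXiv version.

[D] B. Dubrovin, *Geometry of 2D topological field theories*, in: Integrable Systems and Quantum Groups, Lecture Notes in Math. 1620, Springer, 1996, 120–348.

[DW] R. Dijkgraaf, E. Witten, *Mean field theory, topological field theory, and multi-matrix models*, Nuclear Phys. B 342 (1990), 486–522.

[DZ] B. Dubrovin, Y. Zhang, *Frobenius manifolds and Virasoro constraints*, Selecta Math. (N.S.) 5 (1999), 423–466.

[Ge1] E. Getzler, *The Virasoro conjecture for Gromov–Witten invariants*, in: Algebraic Geometry: Hirzebruch 70, Contemp. Math. 241, AMS, 1999; arXiv:math/9812026.

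[Ge2] E. Getzler, *The jet-space of a Frobenius manifold and higher-genus Gromov–Witten invariants*, in: Frobenius Manifolds, Aspects Math. E36, Vieweg, 2004; arXiv:math/0211338.

[Gi1] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, Mosc. Math. J. 1 (2001), 551–568; arXiv:math/0108100.

[Gi2] A. Givental, *Symplectic geometry of Frobenius structures*, in: Frobenius Manifolds, Aspects Math. E36, Vieweg, 2004; arXiv:math/0305409.

[LT] X. Liu, G. Tian, *Virasoro constraints for quantum cohomology*, J. Differential Geom. 50 (1998); arXiv:math/9806028.

[PST] R. Pandharipande, J. P. Solomon, R. J. Tessler, *Intersection theory on moduli of disks, open KdV and Virasoro*, arXiv:1409.2191.
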